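\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\def \RR {\mathbb{R}}
\def \BB {\mathbb{B}}
\def \bw {\mathbf{w}}
\def \id {\mathrm{id}}
\def \tm {\widetilde\mu}
\def \oC {\overline{C^+}}

\begin{document}

\title[On the representing measure of the intertwining operator]{On the representing measure of Dunkl's intertwining operator and its density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representing measure $\mu_x$ of Dunkl's intertwining operator up to multiplicative constants, for every root system and all nonnegative multiplicities, uniformly in $x$. It is comparable, as a measure, to a finite sum of explicit integrals of Euler type. We deduce a closed-form sharp estimate of its density for multiplicities $k\geq1$, and, for irreducible root systems and regular $x$, the exact range of $L^p$ integrability of the density. As an application, the Newton kernel, the Green function and the Poisson kernel of the Dunkl Laplacian are bounded on both sides by elementary integrals in any rank.
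\end{abstract}

\maketitle

\section{Introduction}

The intertwining operator $V_k$ of Dunkl \cite{Du1} links the Dunkl operators of a finite reflection group $W$ to the ordinary partial derivatives. By a theorem of R\"osler \cite{Ro}, $V_kf(x)$ is the integral of $f$ against a probability measure $\mu_x$ on the convex hull of the orbit $W.x$. The Dunkl kernel, the translates of radial functions and the basic kernels of potential theory are all integrals of elementary functions against $\mu_x$. The measure itself, however, is known explicitly only for special groups, such as those of rank one, the symmetric groups and the dihedral groups, see \cite{Du1,Sa,DBL}. Graczyk, Luks and R\"osler \cite{GLR} reduced the estimation of the Green function of the ball to an integral against $\mu_x$, carried it out in rank one, and identified the lack of information on $\mu_x$ as the obstacle in general. Even the existence of a density, conjectured in \cite{RdJ}, was settled only recently. Langen \cite{La} proved it for $k>1/2$ and generic $x$, and Jiang, Jing, Liu and Wang \cite{JJLW} showed for all $k\geq0$ that $\mu_x$ is equivalent to the Lebesgue measure on its support; see \cite{BR} for a discussion of an earlier claimed proof. Two-sided estimates have been studied for the Laplace transform of $\mu_x$, see \cite{AT,DH,GS}, but such estimates do not control a density pointwise. In the present paper we estimate the measure itself.

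Our main result, Theorem \ref{thm:main}, states that for every root system $R$, every $k>0$, all $x$ and all Borel functions $f\geq0$,
\begin{equation}\label{eq:intro}
V_kf(x)\asymp\sum_{\bw}\iint f\Bigl(\sum_{j=0}^m s_jw_jx-\sum_{\alpha\in R_+}t_\alpha\, w_m(x-\sigma_\alpha x)\Bigr)\prod_{\alpha\in R_+}t_\alpha^{k_\alpha-1}\,dt\,ds,
\end{equation}
with constants independent of $f$ and $x$. The sum is finite and runs over short sequences $\bw=(\id,w_1,\dots,w_m)$ in $W$ whose consecutive terms differ by a reflection. The variable $s$ runs over the unit simplex, and $0<t_\alpha<\varepsilon s_m$ with $\varepsilon$ depending only on $R$. Thus \eqref{eq:intro} is a substitute, valid for all groups, for the beta integral of rank one. It captures the decay of $\mu_x$ at each face of its support, the interior singularities which occur for small $k$, and the degeneration as $x$ approaches the walls. It applies at once to the kernels studied in \cite{GLR}, see Corollary \ref{cor:kernels}. In Theorem \ref{thm:density} we evaluate the right-hand side of \eqref{eq:intro} and obtain a closed-form two-sided bound of the density for $k\geq1$. The lower bound holds for all $k>0$, whereas the closed-form upper bound can fail for $k\leq1/2$; we do not determine the best threshold. Finally, Theorem \ref{thm:Lp} gives the exact range of $p$ for which the density lies in $L^p$, when $R$ is irreducible and $x$ is regular.

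The proofs start from the first order system satisfied by the Dunkl kernel, which is also the basis of \cite{RdJ,AT,La}. We read it as the evolution of a random chain of reflections. Such chains are the tool of \cite{JJLW}, and the associated occupation laws belong to the class studied in \cite{DLS}. The chain makes infinitely many jumps, and our task is to replace it by boundedly many jumps without losing more than a constant. For this we compare $\mu_x$ near the vertex $x$ with a convolution of gamma laws along the roots, and we use a stopping time which is bounded away from zero. The two factors in Theorem \ref{thm:density} are modelled on the product in \cite{GS} and on the weights of reflection sequences in \cite{DH}.

Section 2 contains notation and two auxiliary lemmas. In Section 3 we study $\mu_x$ near the vertex $x$. In Section 4 we prove \eqref{eq:intro}. Section 5 is devoted to the density.

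\section{Preliminaries}

We refer to \cite{Ro3} for Dunkl theory and to \cite{Hu} for reflection groups. Let $R\subset\RR^d$ be a reduced root system of rank $r\leq d$, not necessarily crystallographic, with reflection group $W$ and positive subsystem $R_+$. We normalize $|\alpha|^2=2$ and write $\alpha(x)=\langle\alpha,x\rangle$, so that $\sigma_\alpha x=x-\alpha(x)\alpha$. For a $W$-invariant function $k\geq0$ on $R$ the Dunkl operators are
$$
T_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in R_+}k_\alpha\,\alpha(\xi)\frac{f(x)-f(\sigma_\alpha x)}{\alpha(x)}.
$$
Roots with $k_\alpha=0$ play no role, and the remaining ones form a root system. We therefore assume throughout that $k>0$, and we put $\gamma=\sum_{\alpha\in R_+}k_\alpha$.

Let $C(x)$ be the convex hull of $W.x$. By \cite{Ro}, $V_kf(x)=\int f\,d\mu_x$ with a probability measure $\mu_x$ on $C(x)$. The Dunkl kernel
$$
E_k(x,y)=\int e^{\langle z,y\rangle}d\mu_x(z)
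$$
is smooth and symmetric. It satisfies $E_k(wx,wy)=E_k(x,y)$, $E_k(tx,y)=E_k(x,ty)$ and
\begin{equation}\label{eq:eigen}
T_\xi E_k(\cdot,y)=\langle\xi,y\rangle E_k(\cdot,y).
\end{equation}
Hence $\mu_x$ is weakly continuous in $x$, and $\mu_{wx}$, $\mu_{tx}$ are the images of $\mu_x$ under $w\in W$ and under the dilation by $t>0$.

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\varpi_1,\dots,\varpi_r$ the dual basis of $\operatorname{span}R$, and $C^+$ the open positive chamber. For $x\in\oC$ we have
\begin{equation}\label{eq:polytope}
C(x)=\{z\in x+\operatorname{span}R:\ \langle z,w\varpi_i\rangle\leq\langle x,\varpi_i\rangle\ \text{ for all } w\in W,\ i\leq r\}.
\end{equation}
In particular, $x-C(x)$ lies in the cone spanned by the simple roots. For $x\in C^+$ we set $\pi(x)=\prod_{\alpha\in R_+}\alpha(x)^{k_\alpha}$.

For functions or measures, $f\lesssim g$ means $f\leq Cg$ with $C$ depending only on $R$, $k$ and parameters which have been fixed, but never on $x$. We write $f\asymp g$ if also $g\lesssim f$.

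A \emph{walk} of length $m$ is a sequence $\bw=(w_0,\dots,w_m)$ in $W$ with $w_j=w_{j-1}\sigma_{\beta_j}$, $\beta_j\in R_+$. We denote by $\Sigma_m$ the simplex $\{s\in[0,1]^{m+1}:s_0+\dots+s_m=1\}$, with the measure $ds=ds_1\cdots ds_m$ (the unit mass if $m=0$). We put $n_0=|W|^2$.

\begin{lem}\label{lem:chain}
Let $x\in C^+$, $\xi\in\oC$ and $T>0$. Take independent Poisson processes on $(0,T)$, indexed by $\alpha\in R_+$, with intensities
$$
a_\alpha(t)=k_\alpha\,\alpha(\xi)/\alpha(x+t\xi).
$$
Let $t$ decrease from $T$ to $0$, start with $w(T)=\id$, and replace $w$ by $w\sigma_\alpha$ at each point of the process with index $\alpha$. If $Z$ is independent of this chain and has law $\mu_x$, then
$$
\int_0^Tw(t)\xi\,dt+w(0)Z
$$
has law $\mu_{x+T\xi}$. The chain performs exactly the walk $\bw$, with jumps at $T>t_1>\dots>t_m>0$, with probability
\begin{equation}\label{eq:walkprob}
\frac{\pi(x)}{\pi(x+T\xi)}\prod_{j=1}^ma_{\beta_j}(t_j)\,dt_j.
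\end{equation}
\end{lem}

\begin{proof}
Put $f_w(t)=E_k(w(x+t\xi),y)$. Equation \eqref{eq:eigen} at the point $w(x+t\xi)$ in the direction $w\xi$ reads
\begin{equation}\label{eq:system}
f_w'=\langle w\xi,y\rangle f_w+\sum_{\alpha\in R_+}a_\alpha(t)(f_{w\sigma_\alpha}-f_w).
\end{equation}
The Feynman--Kac formula for this finite system gives
$$
f_{\id}(T)=\mathbb E\Bigl[\exp\Bigl(\int_0^T\langle w(t)\xi,y\rangle dt\Bigr)f_{w(0)}(0)\Bigr].
$$
This is the equality of the Laplace transforms of the two laws in question. Formula \eqref{eq:walkprob} holds because $\sum_\alpha a_\alpha(t)$ is the derivative of $\log\pi(x+t\xi)$.
\end{proof}

Apply the lemma to the segment from $\delta x$ to $x$ and let $\delta\to0$. We see that for $x\in C^+$,
\begin{equation}\label{eq:straight}
\mu_x\ \text{ is the law of }\ \int_0^1w(t)x\,dt,
\end{equation}
where the chain starts from $w(1)=\id$ and has the intensities $k_\alpha/t$ on $(0,1)$.

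The next lemma allows us to discard long walks. Fix a set $S\subset R_+$ and consider only walks with $w_0=\id$ and all $\beta_j\in S$. Let $O\subset W$ contain at least one of any two consecutive terms of such a walk. We denote by $\lambda^{\bw}$ the image of the Lebesgue measure in the variables $s_j>0$, $w_j\in O$, under the map to the \emph{occupation times}
$$
\ell_v=\sum_{j:\,w_j=v}s_j,\qquad v\in O.
$$

\begin{lem}\label{lem:short}
For $A\geq1$ and $v_1\in W$ we have, on the set $\{\sum_v\ell_v\leq1\}$,
$$
\sum_{\bw:\,w_m=v_1}A^m\lambda^{\bw}\leq C_A\sum_{\bw:\,w_m=v_1,\ m\leq n_0}\lambda^{\bw}.
$$
If $O=W$, the same is true with $\lambda^{\bw}$ defined as the image of $ds$ on $\Sigma_m$.
\end{lem}

\begin{proof}
Let $n_v$ be the number of visits of $\bw$ to $v$. On the coordinate subspace (or the face of the simplex) corresponding to the visited $v\in O$, the measure $\lambda^{\bw}$ has the density $\prod_v\ell_v^{n_v-1}/(n_v-1)!$. Cut $\bw$ at its first visits to the elements of $W$, and erase the loops in each of the at most $|W|$ pieces. We get a walk $\bw'$ of length at most $n_0$, with the same endpoints and the same set of visited elements, and with $n_v'\leq n_v$. Since $\ell_v\leq1$, it follows that
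$$
\lambda^{\bw}\lesssim\lambda^{\bw'}\Big/\prod_v(n_v-1)!.
$$
Some $v\in O$ has $n_v\geq m/(2|W|)$, and there are at most $|R_+|^m$ walks of length $m$. Hence $\sum_{\bw}A^m/\prod_v(n_v-1)!$ converges.
\end{proof}

\section{The representing measure near a vertex}

For $x\in\oC$ let $\tm_x$ be the image of $\mu_x$ under $z\mapsto x-z$. For $L>0$ let $b_x^L$ be the image of the measure $\prod_{\alpha\in R_+}t_\alpha^{k_\alpha-1}dt$ on $(0,L)^{R_+}$ under
$$
t\mapsto\sum_{\alpha\in R_+}t_\alpha(x-\sigma_\alpha x)=\sum_{\alpha\in R_+}t_\alpha\,\alpha(x)\alpha .
$$
For $k=1$ this is a box spline, that is, a truncated continuous version of Kostant's partition function.

\begin{prop}\label{prop:box}
There are constants $0<\varepsilon_0<L$, depending only on $R$, such that
$$
b_x^{\varepsilon_0}\lesssim\tm_x\lesssim b_x^L,\qquad x\in\oC.
$$
\end{prop}

We prove this by induction on the rank, using the two lemmas below. Fix $i\leq r$ and write $\varpi=\varpi_i$. Let $R'$ be the system of roots orthogonal to $\varpi$. Its reflection group $W'$ is the stabilizer of $\varpi$, and objects attached to $R'\subset\RR^d$ will carry a prime. Put $S=R_+\setminus R'$. For $x\in C^+$ let $p_x$ be the image of $\prod_{\alpha\in S}t_\alpha^{k_\alpha-1}dt$ on $(0,\infty)^S$ under $t\mapsto\sum_{\alpha\in S}t_\alpha\alpha(x)\alpha$, and let
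$$
M_x^T=\frac{\pi(x+T\varpi)}{\pi(x)}\,\tm_{x+T\varpi},\qquad T\geq0.
$$

\begin{lem}\label{lem:limit}
The measures $M_x^T$ increase with $T$. Their limit is
$$
M_x^\infty=c\,\tm_x'*p_x,
$$
where $c\in(0,\infty)$ does not depend on $x\in C^+$.
\end{lem}

\begin{proof}
Monotonicity follows from Lemma \ref{lem:chain} with $\xi=\varpi$, by keeping only the event that the chain does not jump. It remains to find the limit of the Laplace transforms at $y\in C^+$. The estimates below are locally uniform in $y$.

Let $\gamma_S=\sum_{\alpha\in S}k_\alpha$ and $f_w(t)=t^{\gamma_S}e^{-t\langle\varpi,y\rangle}E_k(tw\varpi,y)$. As in \eqref{eq:system},
$$
f_w'=-\langle\varpi-w\varpi,y\rangle f_w+\frac1t\sum_{\alpha\in S}k_\alpha f_{w\sigma_\alpha}.
$$
Write $f=f_{\id}$, which equals $f_w$ for all $w\in W'$, and $g=\sum_{w\notin W'}f_w$. Since $\langle\varpi-w\varpi,y\rangle>0$ for $w\notin W'$, there is $\delta>0$ such that
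$$
0\leq f'\leq Cg/t,\qquad g'\leq-\delta g+Cf/t
$$
for large $t$. As $f$ is positive and increasing, the second inequality gives $g=O(f/t)$. The first one then shows that $f$ has a finite positive limit. By \eqref{eq:eigen} in the variable $y$,
$$
\nabla_y\log f=-\sum_{\alpha\in S}k_\alpha\frac{\alpha}{\alpha(y)}\Bigl(1-\frac{f_{\sigma_\alpha}}{f}\Bigr),
$$
and $f_{\sigma_\alpha}/f\to0$. Therefore
\begin{equation}\label{eq:raylimit}
\lim_{t\to\infty}f(t)=c_1\prod_{\alpha\in S}\alpha(y)^{-k_\alpha},\qquad 0<c_1<\infty.
\end{equation}

Now apply Lemma \ref{lem:chain} to the segment $T\varpi+tx$, $\delta\leq t\leq1$, and let $\delta\to0$. The roots of $R'$ have the intensities $k_\alpha/t$, as in \eqref{eq:straight} for $R'$, and they fix $\varpi$. The roots in $S$ produce a jump with probability $O(1/T)$. Hence, for fixed $x$ and $y$,
\begin{align*}
E_k(x+T\varpi,y)&=E_k'(x,y)E_k(T\varpi,y)+O(1/T)\max_wE_k(Tw\varpi,y)\\
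&=E_k(T\varpi,y)\bigl(E_k'(x,y)+O(1/T)\bigr).
\end{align*}
Moreover, $\pi(x+T\varpi)/\pi(x)\sim T^{\gamma_S}\prod_{\alpha\in S}(\alpha(\varpi)/\alpha(x))^{k_\alpha}$. By \eqref{eq:raylimit} and monotone convergence,
$$
\int e^{-\langle u,y\rangle}dM_x^\infty(u)=c_2\,e^{-\langle x,y\rangle}E_k'(x,y)\prod_{\alpha\in S}(\alpha(x)\alpha(y))^{-k_\alpha}.
$$
Up to a constant factor, this is the Laplace transform of $\tm_x'*p_x$ on the open set $C^+$.
\end{proof}

The second lemma shows that, near the face of $C(x)$ orthogonal to $\varpi$, the limit is reached up to a constant in finite time. Put $c_0=\min_{w\notin W'}\langle\varpi-w\varpi,\varpi\rangle>0$.

\begin{lem}\label{lem:finite}
Let $x\in C^+$ and $a=\alpha_i(x)\geq\frac12\max_j\alpha_j(x)$. Then $M_x^\infty\lesssim\tm_{x+a\varpi}$ on the set $\{u:\langle u,\varpi\rangle\leq c_0a/2\}$.
\end{lem}

\begin{proof}
By scaling we may assume $a=1$. Then $M_x^1\asymp\tm_{x+\varpi}$. In Lemma \ref{lem:chain} with $\xi=\varpi$ only the roots $\beta\in S$ produce jumps, and $a_\beta(t)\asymp(1+t)^{-1}$. Let $O=W\setminus W'$. Two consecutive states of the chain cannot both lie in $W'$, so Lemma \ref{lem:short} applies.

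For $v\in W$ and $\ell=(\ell_w)_{w\in O}$ let $K_{v,\ell}$ be the law of
$$
x-vZ+\sum_{w\in O}\ell_w(\varpi-w\varpi),
$$
where $Z$ has law $\mu_x$. By Lemma \ref{lem:chain},
\begin{equation}\label{eq:expansion}
M_x^T=\sum_{\bw}\int_{s_1+\dots+s_m<T}K_{w_m,\ell}\prod_{j=1}^ma_{\beta_j}(t_j)\,ds_1\cdots ds_m,
\end{equation}
where $t_j=s_j+\dots+s_m$ and $\ell$ is the vector of occupation times. The measure $K_{v,\ell}$ is carried by $\{\langle u,\varpi\rangle\geq c_0\sum_w\ell_w\}$. On the set in the lemma we may therefore restrict the integrals to $\sum_w\ell_w\leq1/2$.

We integrate out the variables $s_j$ with $j\geq1$ and $w_j\in W'$, on which $\ell$ does not depend. For such $j$ we have $w_{j-1}\in O$, so $j\geq2$ and the pairs $\{j-1,j\}$ are disjoint. Also
$$
(1+t_{j-1})^{-1}(1+t_j)^{-1}\leq(1+s_j)^{-2},
$$
which has integral $1$ over $(0,\infty)$. Consequently, for some $A$ and all $T$, the contribution of $\bw$ to \eqref{eq:expansion} on our set is at most $A^mI_{\bw}$, where
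$$
I_{\bw}=\int_{\sum\ell_w\leq1/2}K_{w_m,\ell}\,d\lambda^{\bw}(\ell).
$$
By Lemma \ref{lem:short}, $\sum_{\bw}A^mI_{\bw}\lesssim\sum_{m\leq n_0}I_{\bw}$. On the other hand, take $T=1$ in \eqref{eq:expansion} and let the same variables $s_j$ have sum less than $1/2$. This gives $I_{\bw}\lesssim M_x^1$ for $m\leq n_0$. We conclude by letting $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:box}]
In rank zero all three measures equal $\delta_0$. Let $r\geq1$. By weak continuity we may assume $x\in C^+$. Choose $i$ for which $a=\alpha_i(x)$ is maximal. Then $\alpha(x)\asymp a$ for $\alpha\in S$, and hence
\begin{equation}\label{eq:height}
\Bigl\langle\sum_{\alpha\in S}t_\alpha\alpha(x)\alpha,\varpi\Bigr\rangle\asymp a\sum_{\alpha\in S}t_\alpha,
\end{equation}
with constants depending only on $R$. The measure $\tm_x'$ is carried by $\varpi^\perp$.

By Lemma \ref{lem:limit}, $\tm_x\leq c\,\tm_x'*p_x$. Since $\tm_x$ is carried by $\{\langle u,\varpi\rangle\leq Ca\}$, \eqref{eq:height} allows us to restrict $p_x$ to bounded $t_\alpha$. The upper bound now follows from the one for $R'$.

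For the lower bound we apply both lemmas at $x^*=x-\frac a2\varpi$. We have $\tm'_{x^*}=\tm_x'$, and $p_{x^*}$ is a multiple of $p_x$ by a factor $\asymp1$. Thus $\tm_x'*p_x\lesssim\tm_x$ on $\{\langle u,\varpi\rangle\leq c_0a/4\}$. By \eqref{eq:height}, this set carries $b_x^{\varepsilon_0}$ if $\varepsilon_0$ is small. The lower bound for $R'$ gives $b_x^{\varepsilon_0}\lesssim\tm_x'*p_x$, after decreasing $\varepsilon_0$ if necessary.
\end{proof}

\section{Two-sided bound of the representing measure}

From now on we fix $0<\varepsilon\leq\min\{\varepsilon_0,1/(2|R_+|)\}$. For a walk $\bw$ of length $m$ put
$$
\Phi_x^{\bw}(s,t)=\sum_{j=0}^ms_jw_jx-\sum_{\alpha\in R_+}t_\alpha\,w_m(x-\sigma_\alpha x).
$$
Let $\nu_x^{\bw}$ be the image under $\Phi_x^{\bw}$ of the measure
$$
\prod_{\alpha\in R_+}t_\alpha^{k_\alpha-1}\,dt\,ds\quad\text{on}\quad\{(s,t):\ s\in\Sigma_m,\ 0<t_\alpha<\varepsilon s_m\}.
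$$
We write $\nu_x^{\bw,\theta}$ for the image of the part where $s_m\geq\theta$.

\begin{thm}\label{thm:main}
For every root system $R$ and every multiplicity $k>0$,
$$
\m u_x\asymp\nu_x:=\sum_{\bw:\ w_0=\id,\ m\leq n_0}\nu_x^{\bw},\qquad x\in\RR^d,
$$
with constants depending only on $R$, $k$ and $\varepsilon$.
\end{thm}

Conjugation by $g\in W$ permutes the walks in the sum, so $\nu_{gx}$ is the image of $\nu_x$ under $g$. All measures involved are weakly continuous in $x$. Theorem \ref{thm:main} therefore follows from the next two lemmas, and it suffices to prove them for $x\in C^+$. In both proofs $Z=\int_0^1w(t)x\,dt$ is the random variable in \eqref{eq:straight}. If $\tau$ is a stopping time for the chain, which runs downwards from $t=1$, then the strong Markov property and the scale invariance of $dt/t$ give
\begin{equation}\label{eq:markov}
Z=\int_\tau^1w(t)x\,dt+\tau w(\tau)x-\tau w(\tau)U.
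\end{equation}
Here $U$ has law $\tm_x$ and is independent of the chain on $[\tau,1]$, and at a jump time $w(t)$ denotes the new state. Note also that the dilation by $\tau$ maps $b_x^L$ to $\tau^{-\gamma}b_x^{\tau L}$.

\begin{lem}\label{lem:lower}
Let $x\in\oC$. For every walk with $w_0=\id$ we have $\nu_x^{\bw}\lesssim\mu_x$, where the constant may also depend on the length of $\bw$.
\end{lem}

\begin{proof}
The first $m$ jumps of the chain follow $\bw$, at the times $1>\tau_1>\dots>\tau_m>0$, with probability $\tau_m^\gamma\prod_j(k_{\beta_j}/\tau_j)\,d\tau_j$. Put $s_j=\tau_j-\tau_{j+1}$, with $\tau_0=1$ and $\tau_{m+1}=0$. This probability is then $\gtrsim s_m^\gamma\,ds$. We use \eqref{eq:markov} with $\tau=\tau_m=s_m$. By Proposition \ref{prop:box}, the law of $s_mU$ is $\gtrsim s_m^{-\gamma}b_x^{\varepsilon s_m}$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:upper}
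There is $\theta>0$ such that for all $x\in\oC$,
$$
\mu_x\lesssim\sum_{\bw:\ w_0=\id,\ m\leq n_0}\nu_x^{\bw,\theta}.
$$
\end{lem}

\begin{proof}
Put $K=L(n_0+1)/\varepsilon$, and let $\ell_v(t)$ be the time spent at $v$ during $(t,1]$. We stop the chain as soon as it is at a state where it has already spent much more time than remains:
$$
\tau=\max\{t\in(0,1]:\ \ell_{w(t)}(t)\geq Kt\}.
$$
We claim that $\tau$ exists and that
\begin{equation}\label{eq:tau}
\tau\geq\theta_0:=(1+K|W|)^{-|W|}.
\end{equation}
Suppose that the condition in the definition of $\tau$ fails on an interval $[t_*,1]$. For each $v$ visited in this interval let $t_v=\inf\{t\geq t_*:w(t)=v\}$. Then $\ell_v(t_*)=\ell_v(t_v)\leq Kt_v$. Arrange the numbers $t_v$ as $t^1\geq\dots\geq t^n=t_*$, where $n\leq|W|$, and put $t^0=1$. During $(t^{j+1},t^j)$ the chain visits only states with $t_v\leq t^{j+1}$. Hence $t^j-t^{j+1}\leq K|W|t^{j+1}$, and so $t_*\geq\theta_0$. This proves \eqref{eq:tau}; the maximum is attained because $w(t)$ is left-continuous.

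Let $v=w(\tau)$, $\ell_v=\ell_v(\tau)+\tau$, and $\ell_w=\ell_w(\tau)$ for $w\neq v$. Then \eqref{eq:markov} becomes
$$
Z=\sum_w\ell_wwx-v(\tau U),\qquad\ell_v\geq K\tau,\quad\ell_v\geq\theta_0.
$$
By Proposition \ref{prop:box} and \eqref{eq:tau}, the conditional law of $\tau U$ is
$$
\lesssim\tau^{-\gamma}b_x^{\tau L}\lesssim b_x^{\varepsilon\ell_v/(n_0+1)}.
$$
The last measure depends on the chain only through $v$ and $\ell$.

The intensities are bounded on $[\theta_0,1]$. So there is $A$ such that, on the event that the chain performs the walk $\bw$ up to time $\tau$, the law of $\ell$ is at most $A^m\lambda^{\bw}$. Here we use the simplex version of Lemma \ref{lem:short}, with $O=W$ and $S=R_+$. By that lemma, $\mu_x$ is dominated by a constant times the sum, over $m\leq n_0$, of the images under $\Phi_x^{\bw}$ of $\prod_\alpha t_\alpha^{k_\alpha-1}dt\,ds$ on the set
$$
\ell_{w_m}\geq\theta_0,\qquad 0<t_\alpha<\varepsilon\ell_{w_m}/(n_0+1).
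$$
Permuting the variables $s_j$ with $w_j=w_m$ changes neither $ds$ nor $\Phi_x^{\bw}$. At the cost of a factor $n_0+1$ we may thus assume that $s_m$ is the largest of them. Then $s_m\geq\ell_{w_m}/(n_0+1)$, and the lemma follows with $\theta=\theta_0/(n_0+1)$.
\end{proof}

Let $N_k$ be the Newton kernel of the Dunkl Laplacian, and let $G_k$, $P_k$ be the Green function and the Poisson kernel of the unit ball $\BB$. Write $\delta(x)=1-|x|$ and $Q(z)=|x|^2+|y|^2-2\langle x,z\rangle$.

\begin{cor}\label{cor:kernels}
Let $d+2\gamma>2$. For every root system we have, on $\RR^d\times\RR^d$, $\BB\times\BB$ and $\BB\times\partial\BB$ respectively,
\begin{gather*}
N_k(x,y)\asymp\int\frac{d\nu_y}{Q^{\gamma+d/2-1}},\qquad
G_k(x,y)\asymp\int\frac{\delta(x)\delta(y)\,d\nu_y}{(\delta(x)\delta(y)+Q)\,Q^{\gamma+d/2-1}},\\
P_k(x,y)\asymp\int\frac{\delta(x)\,d\nu_y}{Q^{\gamma+d/2}}.
\end{gather*}
In the integrals defining $\nu_y$,
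$$
Q(\Phi_y^{\bw}(s,t))=\sum_{j=0}^ms_j|x-w_jy|^2+\sum_{\alpha\in R_+}t_\alpha\bigl(|x-w_m\sigma_\alpha y|^2-|x-w_my|^2\bigr).
$$
\end{cor}

\begin{proof}
The same relations with $\mu_y$ in place of $\nu_y$ are given in \cite[Sections 2 and 3]{GLR}; for $G_k$ see Theorem 3.2 there. The integrands are nonnegative, so Theorem \ref{thm:main} applies. The last identity holds because $Q$ is affine and $Q(wy)=|x-wy|^2$.
\end{proof}

\section{Sharp estimates of the density}

In this section $R$ spans $\RR^d$. This is no restriction, since $\mu_x$ is concentrated on $x+\operatorname{span}R$. Let $x\in\oC$. By Theorem \ref{thm:main} the support of $\mu_x$ contains $W.x$. Proposition \ref{prop:box} and convexity therefore give, for every $v\in W$,
\begin{equation}\label{eq:zonotope}
C(x)\subset\Bigl\{vx-\sum_{\alpha\in R_+}t_\alpha\,v(x-\sigma_\alpha x):\ 0\leq t_\alpha\leq L\Bigr\}.
\end{equation}
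Assume that $C(x)$ has an interior point. Then the roots with $\alpha(x)\neq0$ span $\RR^d$, so $b_x^L$ and $\mu_x$ are absolutely continuous. We denote the density of $\mu_x$ by $q_k(x,\cdot)$. Since $q_k(x,w^{-1}z)=q_k(wx,z)$, it suffices to describe $q_k(wx,z)$ for $w\in W$ and $z\in C^+$.

For $z\in C^+$ in the interior of $C(x)$ write
$$
x-z=\sum_{i=1}^du_i\alpha_i,\qquad y=\sum_{i=1}^d\frac{\varpi_i}{u_i},\qquad h_w=\langle x-wx,y\rangle\geq0.
$$
The numbers $u_i>0$ are proportional to the distances from $z$ to the hyperplanes of the facets of $C(x)$ through $x$. We define
$$
\Theta(x,z)=\prod_{i=1}^d\frac1{u_i}\prod_{\alpha\in R_+}\frac1{(1+\alpha(x)\alpha(y))^{k_\alpha}},\qquad
\Lambda_w(x,z)=\max_{\bw}\prod_{j=0}^m\frac1{1+h_{w_j}},
$$
where the maximum is taken over the walks from $w$ to $\id$. It is attained at a walk without repetitions, and $\Lambda_{\id}=1$.

\begin{thm}\label{thm:density}
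Let $x\in\oC$ be such that $C(x)$ has an interior point, and let $w\in W$. If $k_\alpha\geq1$ for all $\alpha\in R$, then
$$
q_k(wx,z)\asymp\Theta(x,z)\,\Lambda_w(x,z)\qquad\text{for a.e. } z\in C^+\cap C(x),
$$
with constants depending only on $R$ and $k$. The lower bound holds for all $k>0$.
\end{thm}

Both $\Theta$ and $\Lambda_w$ are continuous in $z$. Hence Theorem \ref{thm:density} follows from the local bounds in Lemma \ref{lem:denslower} and Lemma \ref{lem:densupper} below. To prove them we fix $x$ and $z$ and use the norm
$$
\|\zeta\|=\sum_i|\zeta_i|/u_i,\qquad\zeta=\sum_i\zeta_i\alpha_i.
$$
Its unit ball has volume $\asymp\prod_iu_i$. For $p\in C(x)$ we have $\|x-p\|=\langle x-p,y\rangle$, and in particular $\|x-z\|=d$. If $\bw$ ends at $v$ and $0\leq t_\alpha\leq\varepsilon s_m$, then $\Phi_x^{\bw}(s,t)$ is a convex combination of points of $W.x$, and
\begin{equation}\label{eq:budget}
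\|x-\Phi_x^{\bw}(s,t)\|=\sum_{j<m}s_jh_{w_j}+\Bigl(s_m-\sum_\alpha t_\alpha\Bigr)h_v+\sum_\alpha t_\alpha h_{v\sigma_\alpha},
\end{equation}
with $s_m-\sum_\alpha t_\alpha\geq s_m/2$. We put $\tau_\alpha^v=(1+h_{v\sigma_\alpha})^{-1}$. No constant below depends on $x$ or $z$.

\begin{lem}\label{lem:geometry}
\begin{enumerate}
\item[(i)] There is $\rho\in(0,1)$, depending only on $R$, such that $C(x)$ contains every $p$ with $\|p-z\|\leq\rho$.
\item[(ii)] Let $h_v\leq H$. Then $v$ is joined to $\id$ by a walk of length at most $|R_+|$ along which $h_w\leq H$. Moreover, with constants depending also on $H$,
$$
\prod_{\alpha\in R_+}(\tau_\alpha^v)^{k_\alpha}\asymp\Theta(x,z)\prod_iu_i.
$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\|\zeta\|\leq\rho$. We check the inequalities \eqref{eq:polytope} for $z+\zeta$. Write $\varpi_i-w\varpi_i=\sum_{j\in J}c_j\alpha_j$ with $c_j>0$. Induction along a reduced word for $w$ shows that $J$ is either empty or a connected subset of the Coxeter graph containing $i$. We have
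$$
\langle x,\varpi_i\rangle-\langle z+\zeta,w\varpi_i\rangle=u_i-\zeta_i+\sum_{j\in J}c_j\bigl(\alpha_j(z)+\alpha_j(\zeta)\bigr).
$$
Since $0\leq\alpha_j(x)=\alpha_j(z)+2u_j-\sum_{l\neq j}|\langle\alpha_j,\alpha_l\rangle|u_l$, every neighbour $l$ of $j$ satisfies $u_l\lesssim u_j+\alpha_j(z)$. By connectedness,
$$
u_l\lesssim B:=u_i+\sum_{j\in J}c_j\alpha_j(z)
$$
for all $l$ in $J$ or adjacent to $J$. So the terms containing $\zeta$ are $O(\rho B)$, and the expression above is nonnegative for small $\rho$.

(ii) Let $v_0=\id,\dots,v_n=v$ be the initial segments of a reduced word for $v$. If $v_j=v_{j-1}\sigma_\beta$ with $\beta$ simple, then $v_{j-1}\beta\in R_+$. With $p=v_{j-1}^{-1}y$ we get
$$
h_{v_j}-h_{v_{j-1}}=\beta(x)\beta(p)\geq0.
$$
This gives the required walk, and also $0\leq\beta(x)\beta(p)\leq H$.

Next, $h_{v\sigma_\alpha}=h_v+\alpha(x)\alpha(v^{-1}y)$, so $1/\tau_\alpha^v\asymp1+|\alpha(x)\alpha(v^{-1}y)|$. It remains to show that $\prod_{\alpha\in R}(1+|\alpha(x)\alpha(p)|)^{k_\alpha}$ changes by a bounded factor when $p$ is replaced by $\sigma_\beta p$. Pair $\alpha$ with $\alpha'=\sigma_\beta\alpha$, and let $a,a'$ and $b,b'$ be the absolute values of $\alpha,\alpha'$ at $x$ and at $p$. The replacement exchanges $b$ and $b'$, and
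$$
|(1+ab)(1+a'b')-(1+ab')(1+a'b)|=|a-a'|\,|b-b'|\leq\langle\alpha,\beta\rangle^2\beta(x)\beta(p)\leq4H.
$$
Both products are at least $1$, so their ratio is bounded.
\end{proof}

\begin{lem}\label{lem:denslower}
For all $k>0$ we have $q_k(wx,\cdot)\gtrsim\Theta(x,z)\Lambda_w(x,z)$ a.e. in a neighbourhood of $z$.
\end{lem}

\begin{proof}
Put $H=\max\{d|W|,\,2|W|L(d+1)/\varepsilon\}$ and $F=\{g\in W:h_g\leq H\}$. Write $z=\sum_g\lambda_ggx$ as a convex combination, and choose $v$ with $\lambda_v\geq1/|W|$. Since $\sum_g\lambda_gh_g=d$, we have $v\in F$.

Let $\bw$ go from $w$ to $\id$ along a walk which realizes $\Lambda_w$, then visit all of $F$ without leaving $F$, and end at $v$. By Lemma \ref{lem:geometry}(ii) this is possible with a bounded length $m$, and $\prod_{j<m}(1+h_{w_j})^{-1}\gtrsim\Lambda_w$. Lemma \ref{lem:lower}, transported by $w$, gives $\nu_x^{\bw}\lesssim\mu_{wx}$. Write $\Phi=\Phi_x^{\bw}$ and consider the convex set
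$$
\Omega=\Bigl\{(s,t):\ s\in\Sigma_m,\ s_m\geq\frac1{2|W|},\ 0\leq t_\alpha\leq\varepsilon s_m,\ \|x-\Phi(s,t)\|\leq H+d+1\Bigr\}.
$$

We first show that $\Phi(\Omega)$ contains every $p$ with $\|p-z\|\leq\rho/2$. By Lemma \ref{lem:geometry}(i), $p$ is the midpoint of $z$ and a point of $C(x)$. So $p=\sum_g\lambda_g'gx$ is a convex combination with $\lambda_v'\geq1/(2|W|)$ and $\sum_g\lambda_g'h_g\leq d+1$. Hence $\kappa=\sum_{g\notin F}\lambda_g'\leq(d+1)/H$. Expressing $gx$ for $g\notin F$ by \eqref{eq:zonotope}, we get
$$
p=\sum_{g\in F}\lambda_g'gx+\kappa vx-\sum_\alpha t_\alpha\,v(x-\sigma_\alpha x),\qquad0\leq t_\alpha\leq L\kappa\leq\frac\varepsilon{2|W|}.
$$
This is $\Phi(s,t)$ for a point of $\Omega$ with $s_m=\lambda_v'+\kappa$.

By \eqref{eq:budget} we have $t_\alpha\lesssim\tau_\alpha^v$ on $\Omega$, and therefore
$$
\prod_\alpha t_\alpha^{k_\alpha-1}\gtrsim\varphi(t):=\prod_\alpha t_\alpha^{k_\alpha}/\tau_\alpha^v.
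$$
Let $\psi$ be the density of the image of $\varphi\,dt\,ds$ on $\Omega$ under $\Phi$. Then $\psi\lesssim q_k(wx,\cdot)$. For small $c>0$, the set $\Omega$ contains the box $s_j\leq c/(1+h_{w_j})$ $(j<m)$, $t_\alpha\leq c\tau_\alpha^v$. Thus $\int\psi\gtrsim\Lambda_w\prod_\alpha(\tau_\alpha^v)^{k_\alpha}$. The set $\Phi(\Omega)$ has bounded diameter in our norm, so its volume is $\lesssim\prod_iu_i$. By Lemma \ref{lem:geometry}(ii),
$$
\sup\psi\gtrsim\Theta\Lambda_w.
$$

Finally, $\varphi^{1/\gamma}$ is concave. By Borell's theorem on marginals of power-concave densities \cite{Bo}, $\psi^{1/n}$ is concave on $\Phi(\Omega)$ for $n=\gamma+m+|R_+|-d$. There is a constant $\eta>0$ with the following property: if $\|p-z\|\leq\rho/4$ and $p_*\in\Phi(\Omega)$, then $p=\eta p_*+(1-\eta)p_1$ with $\|p_1-z\|\leq\rho/2$. Since $p_1\in\Phi(\Omega)$, we get $\psi(p)\geq\eta^n\psi(p_*)$. Hence $\psi(p)\gtrsim\Theta\Lambda_w$.
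\end{proof}

\begin{lem}\label{lem:densupper}
If $k\geq1$, then $q_k(wx,\cdot)\lesssim\Theta(x,z)\Lambda_w(x,z)$ a.e. in a neighbourhood of $z$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:upper}, transported by $w$, it is enough to bound the density of $\nu_x^{\bw,\theta}$ on the set $\{\|x-p\|\leq d+1\}$, for a walk of length $m\leq n_0$ from $w$ to some $v$. For parameters which are mapped into this set, \eqref{eq:budget} gives
$$
h_v\leq H:=2(d+1)/\theta,\qquad s_j\lesssim(1+h_{w_j})^{-1}\quad(j<m),\qquad t_\alpha\lesssim\tau_\alpha^v.
$$
Let $D$ be the largest absolute value of a determinant of $d$ of the vectors $\tau_\alpha^v\,v(x-\sigma_\alpha x)$, $\alpha\in R_+$.

We claim that $D\gtrsim\prod_iu_i$. Let $\|p-z\|\leq\rho$, and represent $p\in C(x)$ as in \eqref{eq:zonotope}. Then
$$
\sum_\alpha t_\alpha h_{v\sigma_\alpha}=\|x-p\|-h_v+h_v\sum_\alpha t_\alpha\leq d+1+HL|R_+|,
$$
so $t_\alpha\lesssim\tau_\alpha^v$. The ball of radius $\rho$ about $z$ therefore lies in a translate of a bounded dilate of the zonotope generated by the above vectors. The volume of this zonotope is $\asymp D$, and the claim follows.

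As $k\geq1$, we have $t_\alpha^{k_\alpha-1}\lesssim(\tau_\alpha^v)^{k_\alpha-1}$. We change variables in the $d$ coordinates $t_\alpha$ which realize $D$, and integrate over the remaining $t_\alpha$ and over $s_0,\dots,s_{m-1}$. This bounds the density by a constant times
$$
\frac1D\prod_{\alpha\in R_+}(\tau_\alpha^v)^{k_\alpha}\prod_{j<m}\frac1{1+h_{w_j}}.
$$
By Lemma \ref{lem:geometry}(ii), the factor in front of the last product is $\lesssim\Theta$. The last product is $\lesssim\Lambda_w$, since $\bw$ can be continued from $v$ to $\id$ at a bounded cost.
\end{proof}

For small $k$ the density is unbounded. Its integrability turns out to depend on $k$ only through $\gamma$.

\begin{thm}\label{thm:Lp}
Let $R$ be irreducible of rank $d$, $k>0$, $x\in C^+$ and $1<p<\infty$. Then
$$
q_k(x,\cdot)\in L^p(\RR^d)\quad\Longleftrightarrow\quad\gamma>d\,(1-1/p).
$$
The density is bounded if $\gamma>d$ and unbounded if $\gamma<d$.
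\end{thm}

\begin{proof}
Here constants may depend on $x$. By Proposition \ref{prop:box}, the ball of small radius $\delta$ about $x$ has $\mu_x$-measure $\gtrsim\delta^\gamma$. This measure is $o(\delta^{d(1-1/p)})$ if the density is in $L^p$, and $O(\delta^d)$ if it is bounded. This proves necessity.

Conversely, let $1<p\leq\infty$ and $\gamma/d-\eta>1-1/p$ with $\eta>0$. We show that the density $b$ of $b_x^L$ is in $L^p$, using the Cauchy--Binet weights familiar from \cite{Ba}. Put $c_\alpha=k_\alpha d/\gamma$ and $e_\alpha=\sqrt{c_\alpha/2}\,\alpha$. By irreducibility, $\sum_{\alpha\in R_+}e_\alpha\otimes e_\alpha$ is a scalar, and its trace is $d$, so it is the identity. For each basis $B\subset R_+$ of $\RR^d$ let $\lambda_B=\det(e_\alpha)_{\alpha\in B}^2$. The Cauchy--Binet formula gives $\sum_B\lambda_B=1$ and $\sum_{B\ni\alpha}\lambda_B=c_\alpha$. Hence the positive exponents
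$$
k_\alpha^B=(\gamma/d-\eta)\mathbf 1_{\{\alpha\in B\}}+\eta c_\alpha
$$
satisfy $\sum_B\lambda_Bk_\alpha^B=k_\alpha$. Let $b_B$ be defined as $b$, with $k_\alpha^B$ in place of $k_\alpha$. The inequality between the geometric and the arithmetic mean gives $b\leq\sum_B\lambda_Bb_B$. For $\alpha\in B$ we have $t^{k_\alpha^B-1}\in L^p(0,L)$. So each $b_B$ is the convolution of an $L^p$ function with a finite measure.
\end{proof}

\begin{remark}
\rm
Some restriction on $k$ is necessary for the upper bound in Theorem \ref{thm:density}. Let $R=A_2$ and $x\in C^+$. For small $u_1,u_2$, the walk of length zero in Theorem \ref{thm:main} gives
$$
q_k(x,z)\geq c(x)\int_0^{u_1\wedge u_2}t^{k-1}(u_1-t)^{k-1}(u_2-t)^{k-1}dt.
$$
If $k\leq1/2$, the integral tends to infinity as $z$ approaches a point with $u_1=u_2>0$, while $\Theta$ stays bounded there. Theorem \ref{thm:main} remains valid in this range and includes these singularities.
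\end{remark}

\begin{remark}{\bf The $W$-invariant case.}
\rm
Since $\Lambda_w\leq\Lambda_{\id}=1$, for $k\geq1$ the density of the symmetrized measure $|W|^{-1}\sum_w\mu_{wx}$ is comparable to $\Theta(x,z)$ on $C^+\cap C(x)$. For the root system $A_{n-1}$, with $x_1\geq\dots\geq x_n$, $z_1>\dots>z_n$ and $u_l=\sum_{i\leq l}(x_i-z_i)>0$, this reads
$$
\Theta(x,z)\asymp\frac1{u_1\cdots u_{n-1}}\prod_{i<j}\Bigl(1\wedge\frac{\min_{i\leq l<j}u_l}{x_i-x_j}\Bigr)^{k}.
$$
For $k=1$ the symmetrized measure is the law of the diagonal of a uniformly distributed Hermitian matrix with spectrum $x$. We thus obtain the order of magnitude of this Duistermaat--Heckman density on the whole permutohedron, uniformly in the spectrum.
\end{remark}

\end{document}
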